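\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Bin}{Bin}

\title{\Large\bfseries Optimal cross $t$-intersecting pairs for biases up to $1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wu and Feng proved that a common $t$-star maximizes
$\mu_{p_1}(\A)\mu_{p_2}(\B)$ over cross $t$-intersecting families when
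$p_1,p_2\le1/(t+1)$. We solve this dimension-free problem for all
$p_1,p_2\le1/2$ when $t$ exceeds an absolute constant, and for all $t\ge2$ up to
finitely many possible exceptional pairs. Let $\eps=1-p_1-p_2>0$. Every optimal
pair consists of two Hamming balls whose boundary layers are split by a decision
list of length at most
$\max\{0,\frac12\log_2\frac1{(t-1)\eps}+O(1)\}$. The lists cannot be omitted: for
each fixed $t\ge2$ and all small $\eps$, some biases require length
$\frac14\log_2(1/\eps)-O_t(1)$. Thus the direct analogue of the
Ahlswede--Khachatrian theorem is false for unequal biases. We also show that this
analogue holds, for all $n\ge t\ge2$, whenever
$(2t-3)\eps\ge\sqrt{p_1p_2(1-p_1)(1-p_2)}$.
\end{abstract}

{\bf AMS Classification}: 05D05; 60C05

{\bf Keywords}: Cross $t$-intersecting families; Biased measures; Decision lists;
Isoperimetric inequalities

\tableofcontents

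\section{Introduction}

Write $2^{[n]}$ for the family of subsets of $[n]=\{1,\dots,n\}$. A family is
\textit{$t$-intersecting} if any two of its members share at least $t$ elements.
The study of such families began with Erd\H os, Ko and Rado \cite{EKR}. By the
theorem of Ahlswede and Khachatrian \cite{AK}, and its weighted form (see
\cite{Filmus}), the largest ones come from the families
\[
 \T_{m,i}=\{X\subseteq[n]:|X\cap[m]|\ge i\}
\]
with $2i=m+t$. Families $\A,\B\subseteq2^{[n]}$ are \textit{cross
$t$-intersecting} if $|X\cap Y|\ge t$ whenever $X\in\A$ and $Y\in\B$. We study the
weighted problem for such pairs.

\subsection{The biased product problem}

Let $\mu_p(\A)=\sum_{X\in\A}p^{|X|}(1-p)^{n-|X|}$, and fix $p_1,p_2\in(0,1)$. A
cross $t$-intersecting pair is \textit{extremal} if it maximizes
$\mu_{p_1}(\A)\mu_{p_2}(\B)$ for the given $n$. It is \textit{optimal} if it
maximizes this product over all $n$. The following theorem settled a conjecture of
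Tokushige \cite{Tok}, after partial results in \cite{FLST,STT,TT,WLLF}.

\begin{theorem}[Wu and Feng \cite{WF}]\label{thm:WF}
If $p_1,p_2\le1/(t+1)$, then cross $t$-intersecting families satisfy
$\mu_{p_1}(\A)\mu_{p_2}(\B)\le(p_1p_2)^t$. For $p_1,p_2<1/(t+1)$, the only optimal
pair is $(\T_{t,t},\T_{t,t})$, up to a permutation of the coordinates.
\end{theorem}

For $t=1$ this covers all $p_1,p_2\le1/2$, so we assume $t\ge2$ from now on. Beyond
$1/(t+1)$, Lee, Siggers and Tokushige \cite{LST1,LST2} showed that two copies of an
Ahlswede--Khachatrian family are optimal if $p_1=p_2\le(r+1)/(t+2r+1)$ and
$t\ge t_0(r)$. For arbitrary $p_1,p_2<1/2$ there is the random walk bound
$\bigl(p_1p_2/((1-p_1)(1-p_2))\bigr)^t$; see \cite{ST}. We know of no exact result
for unequal biases beyond Theorem~\ref{thm:WF}. Throughout, we put
\[
 q_1=1-p_1,\quad q_2=1-p_2,\quad d=t-1,\quad \eps=1-p_1-p_2,\quad N=d/\eps,
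\]
and assume $\eps>0$. Optimal pairs then exist (Subsection~\ref{sec:infl}). The only
point of $(0,1/2]^2$ that this excludes is $p_1=p_2=1/2$, where the supremum is
$1/4$.

The natural candidates are the \textit{threshold pairs} $(\T_{m,i},\T_{m,j})$ with
$i+j=m+t$ and $i,j\le m$. Our first result says that they win unless $\eps$ is
small.

\begin{theorem}\label{thm:threshold}
Let $n\ge t\ge2$ and $(2t-3)\eps\ge\sqrt{p_1p_2q_1q_2}$. Then every extremal pair in
$2^{[n]}$ is a threshold pair, up to a permutation of the coordinates.
\end{theorem}

The hypothesis holds whenever $\eps\ge1/(8t-12)$. In Subsection~\ref{sec:thr} we
deduce Theorem~\ref{thm:WF} for $t\ge2$ from this result.

\subsection{Biases up to $1/2$}

For smaller $\eps$ new optimal pairs appear. We identify sets with their
characteristic vectors. Call $F:2^{[n]}\to\Z$ a \textit{height function} if adding
an element to a set raises $F$ by $0$ or $1$, and put
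\[
 \A_F=\{X:F(X)\ge0\},\qquad \B_F=\{Y:F([n]\setminus Y)\le-t\}.
\]
This pair is cross $t$-intersecting, because $|X\cap Y|\ge F(X)-F([n]\setminus Y)$.

A \textit{decision list} of length $r$ (see \cite{Rivest}) is a Boolean function
$\lambda$ given by distinct coordinates $k_1,\dots,k_r$ and bits
$a_1,\dots,a_r,b_1,\dots,b_{r+1}$. Its value at $z$ is $b_j$ for the first $j$ with
$z_{k_j}=a_j$, and $b_{r+1}$ if there is no such $j$. It is nondecreasing or
nonincreasing in each coordinate. A \textit{list pair} of length $r$ is a pair
$(\A_F,\B_F)$, where
\[
 F(X)=|X\cap[m]|-i+\lambda(X)
\]
is a height function and $\lambda$ is a decision list of length $r$. So $\lambda$
is nonincreasing in the coordinates of $[m]$ and nondecreasing in the others.
Threshold pairs have length $0$. For a first new example, take
$\lambda=z_{m+1}z_{m+2}$ and $j=m+t-i$. Then
\begin{align*}
 \A_F&=\T_{m,i}\cup\{X\in\T_{m,i-1}:m+1\in X\text{ and }m+2\in X\},\\
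 \B_F&=\T_{m,j+1}\cup\{Y\in\T_{m,j}:m+1\in Y\text{ or }m+2\in Y\}.
\end{align*}
The following is our main result.

\begin{theorem}\label{thm:main}
There are absolute constants $N_0$ and $C$ with the following property. Let
$t\ge2$, $p_1,p_2\le1/2$ and $N\ge N_0$. Up to a permutation of the coordinates,
every optimal pair is a threshold pair, or a list pair with
\[
 r\le\frac12\log_2\frac1{(t-1)\eps}+C
 \qquad\text{and}\qquad |m-N|\le\sqrt N(\log N)^C.
\]
\end{theorem}

For large $t$ the ranges of Theorems~\ref{thm:threshold} and~\ref{thm:main}
overlap, and together they cover the whole square.

\begin{corollary}\label{cor:complete}
There is an absolute constant $t_0$ such that the following holds for $t\ge t_0$
and all $p_1,p_2\in(0,1/2]$, not both $1/2$. For every $n$, cross $t$-intersecting
families $\A,\B\subseteq2^{[n]}$ satisfy
\[
 \mu_{p_1}(\A)\mu_{p_2}(\B)\le
 \max_{\text{\rm list pairs}}\mu_{p_1}(\A_F)\mu_{p_2}(\B_F),
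\]
and equality requires $(\A,\B)$ to be a list pair up to a permutation. For
$2\le t<t_0$ the same holds after finitely many pairs, independent of $p_1,p_2$,
are added to the list pairs (irrelevant coordinates being ignored).
\end{corollary}

Lists are needed for every $t$, and for fixed $t$ our bound on their length is
sharp up to a factor of two.

\begin{theorem}\label{thm:long}
Fix $t\ge2$, and let $p_1+p_2=1-\eps$ and $p_1-p_2=\eps/(3t-3)$. For small $\eps$,
no list pair of length less than $\frac14\log_2(1/\eps)-O_t(1)$ is optimal. In
particular, no threshold pair is optimal.
\end{theorem}

We have not computed $t_0$, and we do not know whether exceptional pairs exist.
Outside the range of Theorem~\ref{thm:threshold}, we do not treat a bias above
$1/2$, or ground sets too small to carry an optimal pair.

\subsection{Proof strategy and organization}

In Section~\ref{sec:exchange} we derive two lower bounds on the influences of an
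extremal pair and prove Theorem~\ref{thm:threshold}. The modifications used there
come from the generating set and pushing-pulling methods \cite{AK,AKpush,Filmus}.
Playing two opposite modifications against a product is an idea found in
\cite{Borg,ZW,WF}.

In Section~\ref{sec:edge} we extend Harper's edge-isoperimetric inequality
\cite{Harper} to integer-valued functions, and show that near-equality forces a
decision list. The two-point inequality behind it is equivalent to Boros's
inequality for the Takagi function \cite{Boros}; see Lev \cite{Lev} for the link
with isoperimetry, and Ellis, Keller and Lifshitz \cite{EKL} for stability in the
Boolean case.

In Section~\ref{sec:sym} we adapt Bobkov's proof of the Gaussian isoperimetric
inequality \cite{Bobkov} to show that an optimal pair is symmetric in all but about
$\sqrt N$ of its relevant coordinates. In Section~\ref{sec:exact} we expand the two
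measures around a threshold pair. The leading term is the functional of
Section~\ref{sec:edge}, and the remaining results follow.

\section{Exchange inequalities}\label{sec:exchange}

\subsection{Influences of an extremal pair}\label{sec:infl}

Let $(\A,\B)$ be extremal in $2^{[n]}$, where $n\ge t$, and put
$\alpha=\mu_{p_1}(\A)$ and $\beta=\mu_{p_2}(\B)$. Then
$\alpha\beta\ge(p_1p_2)^t$. Neither family can be enlarged, so both are increasing.

\begin{lemma}\label{lem:two}
Let $a,b,x,y\ge0$ with $a+b<1$ and $x+y>0$. Suppose that
$(\alpha+(1-a)x,\beta-by)$ and $(\alpha-ax,\beta+(1-b)y)$ are the measures of cross
$t$-intersecting pairs in $2^{[n]}$. Then $a(1-a)x\ge(1-a-b)\alpha$.
\end{lemma}

\begin{proof}
Extremality forces $x,y>0$ and
\[
 (1-a)\frac\beta y-b\frac\alpha x\le b(1-a),\qquad
 (1-b)\frac\alpha x-a\frac\beta y\le a(1-b).
\]
Add $a$ times the first inequality to $1-a$ times the second.
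\end{proof}

The \textit{influence} of a coordinate on a family is the probability that changing
it changes membership. Let $x_k$ be the influence of $k$ on $\A$ under $\mu_{p_1}$.
Then $p_1q_1x_k$ is the covariance of the events $X\in\A$ and $k\in X$. Freezing
coordinate $k$ at $1$ in one family and at $0$ in the other preserves cross
$t$-intersection. Lemma~\ref{lem:two} with $(a,b)=(p_1,p_2)$ therefore gives
\begin{equation}\label{eq:gen}
 p_1q_1x_k\ge\eps\alpha\qquad\text{if $\A$ or $\B$ depends on $k$.}
\end{equation}
Bessel's inequality gives $p_1q_1\sum_kx_k^2\le\alpha$. So the pair depends on at
most $\eps^{-2}(p_1p_2)^{-t}$ coordinates, and optimal pairs exist.

For $u<v$, the shift $S_{uv}$ replaces $v$ by $u$ in each member of a family that
contains $v$ but not $u$, unless the result is already a member. Simultaneous
shifts preserve the measures and cross $t$-intersection, and finitely many of them
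produce a \textit{shifted} pair, one fixed by all shifts \cite[Lemma~2.3]{FLST}.

Suppose that $(\A,\B)$ is shifted, so that $x_1\ge x_2\ge\cdots$. Let $s$ be the
last coordinate on which the pair depends. Let $\ell\le s$ be largest such that both
families are invariant under permutations of $[\ell]$. If $\ell=s$, we have a
threshold pair. For $Z\subseteq[n]\setminus[\ell]$, let $\tau(Z)$ be the least size
of a set $X\subseteq[\ell]$ with $X\cup Z\in\A$, or $\ell+1$ if there is none. By
shiftedness, $-\tau$ is a height function.

\begin{lemma}\label{lem:push}
For $\ell<k\le s$, we have $p_1q_1(x_1-x_k)\ge d\alpha/\ell$.
\end{lemma}

\begin{proof}
It suffices to treat $k=m:=\ell+1$. For $Z\subseteq[n]\setminus[m]$, the section
$\{X\subseteq[m]:X\cup Z\in\A\}$ is symmetric unless
$\tau(Z)=\tau(Z\cup\{m\})=i$ for some $i\in[\ell]$. Let $\mathcal U_i$ be the set of
such $Z$, and define $\mathcal V_j$ likewise for $\B$; both are empty for indices
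outside $[\ell]$. Choose $i+j=\ell+t$ with
$\mathcal U_i\cup\mathcal V_j\ne\emptyset$.

Replace the sections of $\A$ over $\mathcal U_i$ by $\{|X|\ge i\}$, and those of
$\B$ over $\mathcal V_j$ by $\{|Y|\ge j+1\}$. We claim that the new pair is cross
$t$-intersecting. A set $X$ added to $\A$ contains $m$ and $i-1$ elements of
$[\ell]$. Suppose that $Y\in\B$ and $|X\cap Y|<t$. For each
$u\in[\ell]\setminus X$, the set $X_u=X-m+u$ lies in $\A$. Hence $u\in Y$,
$m\notin Y$ and $|X_u\cap Y|=t$. No $v>m$ lies in $X\cap Y$, since otherwise
$X_u-v+m\in\A$ would meet $Y$ in $t-1$ elements. Thus $|Y\cap[\ell]|=j$. Moreover
$Y-u+m\notin\B$, as it meets $X_u$ in $t-1$ elements. So
$Y\setminus[m]\in\mathcal V_j$ and $Y$ has been removed, proving the claim.

The roles of $\A$ and $\B$ can be exchanged, so extremality makes both
$\mathcal U_i$ and $\mathcal V_j$ nonempty. Let $x$ be the $\mu_{p_1}$-measure of
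$\{X:|X\cap[m]|=i,\ X\setminus[m]\in\mathcal U_i\}$, and define $y$ similarly.
Lemma~\ref{lem:two} applies with $a=(m-i)/m$ and $b=(m-j)/m$, and gives
$i(m-i)x/m\ge d\alpha$. Finally, the sections over $\mathcal U_i$ contribute
$i(m-i)x/(m\ell)$ to $p_1q_1(x_1-x_m)$, and the others contribute nonnegatively.
\end{proof}

\subsection{Reversing the shifts}

The next lemma extends the uniqueness statement \cite[Lemma~6]{LST1} to list pairs.

\begin{lemma}\label{lem:unshift}
Let $(\A,\B)$ be cross $t$-intersecting. Suppose that $(S_{uv}\A,S_{uv}\B)$ is, up
to a permutation, a threshold pair or a list pair with $r+t+2\le i\le m-r-2$. Then
$(\A,\B)$ is a permuted copy of the same pair.
\end{lemma}

\begin{proof}
Relabel so that the new pair is $(\A_F,\B_F)$ with $F=|X\cap[m]|-i+\lambda$. Let
$\mathcal Z$ consist of the sets $Z\subseteq[n]\setminus\{u,v\}$ with
$F(Z+u)\ne F(Z+v)$, and let $F^+(Z)$ be the larger value. Put
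\[
 \mathcal U=\{Z\in\mathcal Z:F^+(Z)=0\},\qquad
 \mathcal V=\{W\in\mathcal Z:F^+(W)=-d\}.
\]
The family $\A$ contains exactly one of $Z+u,Z+v$ if and only if $Z\in\mathcal U$.
The same holds for $\B$ and the complements, in $[n]\setminus\{u,v\}$, of the sets
$W\in\mathcal V$. Join $Z\in\mathcal U$ to $W\in\mathcal V$ if $|Z\setminus W|\le d$.
Cross $t$-intersection forces adjacent vertices to use the same element of
$\{u,v\}$. It is therefore enough to show that this graph is connected.

Let $Q$ be $[m]$ without $u$, $v$ and the coordinates of $\lambda$. Membership of
$Z$ in $\mathcal Z$ depends only on the trace $Z\setminus Q$. Over one trace,
$\mathcal U$ and $\mathcal V$ are full levels of $2^Q$ at distance $d\ge1$. They are
nonempty by hypothesis, and inclusions connect them. Next let $z\subset z'$ be
traces differing in one element. If that element raises $F^+$, some
$Z\in\mathcal U$ over $z'$ is joined to some $W\in\mathcal V$ over $z$. Otherwise the
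same holds with $z,z'$ exchanged.

Finally, the set of traces is a level set of
$\one[\lambda(Z+u)\ne\lambda(Z+v)]$. This function is a decision list, because the
first test of $u$ or $v$ stops exactly one of the two evaluations. After some
coordinates are complemented, its level sets are increasing or decreasing. Hence
they are connected in the cube.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:threshold}}\label{sec:thr}

Put $V=\sqrt{p_1p_2q_1q_2}$. By Lemma~\ref{lem:unshift}, the theorem follows from
the next statement.

\begin{lemma}\label{lem:nonthr}
If a shifted extremal pair has $\ell<s$, then $(2d-1)\eps<V\le1/4$ and
$s\eps^2<1/2$.
\end{lemma}

\begin{proof}
Let $D=d+s\eps>1$. By \eqref{eq:gen} and Lemma~\ref{lem:push},
$p_1q_1\sum_{k\le s}x_k\ge D\alpha$. Choose integers $i,j$ with $i+j=s+d$ such that
$a_1=i-sp_1$ and $a_2=j-sp_2$ differ by at most $1$. Since $a_1+a_2=D$, both are
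positive and $4a_1a_2\ge D^2-1$. With $S=|X\cap[s]|$,
\[
 \E(S-i)_+\ge\E[(S-i)\one_\A]\ge(D-a_1)\alpha=a_2\alpha.
\]
Let $S'\sim\Bin(s-1,p_1)$ and $\alpha'=\Pr(S'\ge i)$. The left side equals
$\alpha'u_1$, where $u_1=\E[S'-i+p_1\mid S'\ge i]$. Define $\beta',u_2$ similarly.
As $\alpha',\beta'$ are the measures of a threshold pair, we have
$\alpha'\beta'\le\alpha\beta$. Hence $u_1u_2\ge a_1a_2$.

For $S'\sim\Bin(m,p)$ and any $g$, we have
$\E[(S'-mp)g(S')]=p\,\E[(m-S')(g(S'+1)-g(S'))]$. Taking $g(y)=(y-i)_+$ gives
\[
 (s-1)p_1q_1=\E\bigl[(S'-(s-1)p_1)(S'-i+p_1)\mid S'\ge i\bigr]\ge(u_1+a_1)u_1,
\]
since the two factors differ by the constant $a_1$. Multiply by the analogous
inequality for $p_2$ and use $u_k+a_k\ge2\sqrt{u_ka_k}$. This yields
$(s-1)V\ge2a_1a_2$, so
\[
 2sV>D^2-1=(d^2-1)+2ds\eps+s^2\eps^2\ge2s\eps\bigl(d+\sqrt{d^2-1}\bigr).
\]
Both assertions follow.
\end{proof}

To recover Theorem~\ref{thm:WF} for $t\ge2$, we may assume by continuity that
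$p_1,p_2<1/(t+1)$. Label a threshold pair by $(a,b)=(m-i,m-j)$. If it is not the
star, we may assume $a\ge\max\{b,1\}$. The identity
\[
 \mu_p(\T_{m,i})-\mu_p(\T_{m-2,i-1})
 =\Pr(\Bin(m-1,p)=i-1)\Bigl(p-\frac{m-i}{m-1}\Bigr)
\]
shows that $(a-1,b-1)$ is strictly better if $a\le t(b-1)+1$. Otherwise $b\le a/2$.
The bounds $\mu_p(\T_{m,i})\le\frac m{m-i}\mu_p(\T_{m-1,i})$ and
$\mu_p(\T_{m,j})\le\frac{mp}j\mu_p(\T_{m-1,j-1})$ show that $(a-1,b)$ is strictly
better if $(a+b+t)^2\le(t+1)a(a+t)$. For $b\le a/2$ this fails only at
$(t,a,b)=(2,2,1)$, where the product is at most $\frac{187}{243}(p_1p_2)^2$.

\section{Edge isoperimetry for integer-valued functions}\label{sec:edge}

\subsection{The inequality}

In this section the cube carries the uniform measure, except in
Lemma~\ref{lem:sparse}. For $h:\{0,1\}^r\to\Z$, let $h_0,h_1$ be its two
\textit{halves} along coordinate $k$, and put $D_kh=h_1-h_0$. Let $\cH_r$ be the
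class of $h$ such that each $D_kh$ takes values in a set of two consecutive
integers. Let $v_k=v_k(h)$ be the distance from $\E D_kh$ to $\Z$. With $\{x\}$
denoting the fractional part, define
\[
 P(x)=\{x\}(1-\{x\}),\qquad \gamma(x)=\sum_{j\ge1}2^{-j-1}P(2^jx),
\]
\[
 \cE(h)=\frac14\sum_k\E(D_kh)^2-\Var h,\qquad \Delta(h)=\cE(h)-\gamma(\E h).
\]
The function $\gamma$ has period $1/2$ and is at most $1/8$. For every $J\ge1$,
\begin{equation}\label{eq:modulus}
 |\gamma(x)-\gamma(y)|\le J|x-y|+2^{-J}.
\end{equation}
Since $\Var(D_kh)=v_k(1-v_k)$, the Fourier expansion gives
\begin{equation}\label{eq:fourier}
 \cE(h)=\sum_{|S|\ge2}(|S|-1)\widehat h(S)^2\ge\frac18\sum_k\Var(D_kh)
 \ge\frac1{16}\sum_kv_k.
\end{equation}
The quantities $\cE,\Delta,v_k$ do not change if we complement a coordinate or add
an affine function with integer coefficients. So we may \textit{normalize} $h$ to
satisfy $D_kh\in\{0,1\}$ and $\E D_kh=v_k$ for all $k$.

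Splitting along $k$, with $a=\E h_0$ and $b=\E h_1$, we get
\begin{equation}\label{eq:split}
 \cE(h)=\frac{\cE(h_0)+\cE(h_1)}2+\frac{P(b-a)}4,\qquad
 \Delta(h)=\frac{\Delta(h_0)+\Delta(h_1)}2+\delta(a,b),
\end{equation}
where
$\delta(a,b)=\frac12(\gamma(a)+\gamma(b))+\frac14P(b-a)-\gamma(\frac{a+b}2)$.
Write $\|x\|_j$ for the distance from $x$ to $2^{-j}\Z$.

\begin{lemma}\label{lem:digits}
We have $\delta(a,b)=\frac12\sum_j\min\{\|a\|_j,\|b\|_j\}$, summed over those
$j\ge1$ for which $\lfloor2^ja\rfloor-\lfloor2^jb\rfloor$ is odd. Consequently
$\Delta\ge0$ on $\cH_r$, and $\Delta(\lambda)=0$ for every decision list $\lambda$.
\end{lemma}

\begin{proof}
Since $\gamma(x)-\frac12\gamma(2x)=\frac14P(2x)$,
\[
 \delta(a,b)-\tfrac12\delta(2a,2b)
 =\tfrac18\bigl(P(2a)+P(2b)-P(2b-2a)\bigr)+\tfrac14\bigl(P(b-a)-P(a+b)\bigr).
\]
By iteration, it suffices to show that this is the contribution of $j=1$ to the
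claimed formula. Both expressions have period $1$ in each variable. Both are
invariant under exchanging $a,b$, negating both, and adding $1/2$ to both. So we may
assume $0\le a\le b\le1/2$ or $0\le a\le1/2\le b\le1-a$. On $[0,2]$ we have
$P(y)=y-y^2+2(y-1)_+$. The right side is therefore $0$ in the first case and
$\frac12\min\{a,b-\frac12\}$ in the second, as required. The last assertions follow
from \eqref{eq:split} by induction, as $\delta\ge0$ with equality when $a$ or $b$ is
an integer.
\end{proof}

\subsection{Rigidity}

\begin{lemma}\label{lem:half}
Let $h\in\cH_r$ and $k\in[r]$. One half $g$ of $h$ along $k$ satisfies
$v_l(g)\le24\Delta(h)$ for all $l\ne k$ with $v_l(h)\le v_k(h)$.
\end{lemma}

\begin{proof}
First, if $j\ge1$ and $2^{-j-1}<b-a\le2^{-j}$, then
\begin{equation}\label{eq:endpoint}
 \min\{\|a\|_j,\|b\|_j\}\le2\delta(a,b).
\end{equation}
If $\lfloor2^ja\rfloor\ne\lfloor2^jb\rfloor$, use term $j$ of
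Lemma~\ref{lem:digits}. Otherwise $a,b$ lie in different halves of one dyadic
interval of length $2^{-j}$. The left side then equals
$\min\{\|a\|_{j+1},\|b\|_{j+1}\}$, and we use term $j+1$.

Second, for any $g\in\cH_{r-1}$, any $j\ge1$ and $u=v_l(g)$,
\begin{equation}\label{eq:lattice}
 \|u/2\|_j\le\|\E g\|_j+2\Delta(g).
\end{equation}
To see this for $u>0$, normalize $g$ and choose $j'$ with $2^{-j'-1}<u\le2^{-j'}$.
Applying \eqref{eq:endpoint} to $\E g\pm u/2$ bounds $\|u/2\|_{\max\{j,j'\}}$ by the
right side. If $j'>j$, then $\|u/2\|_{j'}=u/2=\|u/2\|_j$.

Now normalize $h$, and write $\Delta=\Delta(h)$ and $v=v_k(h)$. Each half $g$ has
$\Delta(g)\le2\Delta$, and $u=v_l(g)\le\min\{2v,1/2\}$ for the $l$ in question. We
may assume $2^{-j-1}<v\le2^{-j}$ with $j\ge1$. By \eqref{eq:endpoint}, one half has
$\|\E g\|_j\le2\Delta$, and \eqref{eq:lattice} gives $\|u/2\|_j\le6\Delta$. If $j=1$
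or $2^{-j}-v>6\Delta$, this means $u\le12\Delta$. Otherwise the means of the two
halves are within $8\Delta$ of consecutive points of $2^{-j}\Z$. Take instead a half
with $\|\E g\|_{j-1}\le8\Delta$. Then \eqref{eq:lattice} gives
$u/2=\|u/2\|_{j-1}\le12\Delta$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $h\in\cH_r$ with $r\ge1$, $v=\min_kv_k>0$ and $\Delta(h)\le10^{-5}v/r$. Then
$2^r\le256/v$, and $h$ is the sum of an affine function and a decision list.
\end{lemma}

\begin{proof}
Normalize $h$. If $v>1/4$, then \eqref{eq:fourier} gives $r\le8$. Suppose
$v=v_l\le1/4$. For each $k\ne l$, Lemma~\ref{lem:half} gives a half along $k$ on
which $D_lh$ has mean at most $24\Delta(h)$. These halves cover all but one point of
$\{0,1\}^{r-1}$. Hence $v\le2^{1-r}+12r\Delta(h)$, and $2^{-r}\ge v/4$. In both cases
$2^r\le256/v$ and
\begin{equation}\label{eq:grain}
 24\Delta(h)<2^{-r}.
\end{equation}

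Any function in $\cH_r$ satisfying \eqref{eq:grain} has an affine half. Indeed,
apply Lemma~\ref{lem:half} with $v_k$ maximal; the numbers $v_l(g)$ are multiples of
$2^{-r}$, so they vanish. After subtracting an affine function, we may thus assume
that $h$ is Boolean.

We show by induction on $r$ that a Boolean $h\in\cH_r$ satisfying \eqref{eq:grain}
is a decision list. Its affine half $g$ is a constant, $z_l$ or $1-z_l$. The other
half is everywhere at least $g$ or everywhere at most $g$. In every case $h$ is
constant on some half-cube. By \eqref{eq:split}, the opposite half satisfies
\eqref{eq:grain} with $r-1$ in place of $r$.
\end{proof}

\subsection{The number of coordinates}

We need a standard entropy estimate. A \textit{$\rho$-random} set contains each
coordinate independently with probability $\rho$.

\begin{lemma}\label{lem:sparse}
Let $g:\{0,1\}^r\to[0,1]$ have mean $a>0$ under a product measure $\mu$, and let $T$
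be $\rho$-random. Then $\E\,|\E[g\mid z_T]-a|\le a\sqrt{2\rho\log(1/a)}$.
\end{lemma}

\begin{proof}
The measure $g\mu/a$ has relative entropy at most $\log(1/a)$ with respect to $\mu$.
Expand this by the chain rule. By convexity, the relative entropy of the marginals
on $T$ is at most the sum of the terms indexed by $T$. Its mean is thus at most
$\rho\log(1/a)$. Apply Pinsker's and Jensen's inequalities.
\end{proof}

\begin{lemma}\label{lem:count}
Let $h\in\cH_r$, $v=\min_kv_k>0$ and $\Lambda=\log(2/v)$. Then
$r=O\bigl(\Lambda^6(1+\Delta(h)/v)\bigr)$.
\end{lemma}

\begin{proof}
Normalize $h$. Fix $\tau\ge v$ and let $R=\{k:\tau\le v_k<2\tau\}$. Reveal the
coordinates of a $\rho$-random $T\subseteq R$ in increasing order. Let $u_k$ be the
conditional mean of $D_kh$ just before $k$ is revealed, and $y$ the final
conditional mean of $h$. Put $K=\rho|R|$ and $\sigma=\sqrt{2\rho\Lambda}$.
Lemma~\ref{lem:sparse} gives $\E\sum_{k\in T}|u_k-v_k|\le2\tau\sigma K$. Since
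$y-\E h=\sum_{k\in T}(z_k-\frac12)u_k$, we get
$\E|y-\E h|\le\tau\sqrt K+\tau\sigma K$. By \eqref{eq:split} and
Lemma~\ref{lem:digits},
\[
 \cE(h)\ge\E\gamma(y)+\frac14\E\sum_{k\in T}P(u_k)
 \ge\E\gamma(y)+\tau K\Bigl(\frac18-\frac\sigma2\Bigr).
\]
Take $\rho$ to be a small constant times $\Lambda^{-3}$. Then \eqref{eq:modulus}
yields $\Delta(h)\ge\tau K/16-O(\Lambda\tau\sqrt K)-v$. So
$K=O(\Lambda^2+\Delta(h)/v)$. Summing over $O(\Lambda)$ values of $\tau$ completes
the proof.
\end{proof}

\section{Near-symmetry of optimal pairs}\label{sec:sym}

\subsection{Conventions}\label{sec:conv}

From now on $p_1,p_2\le1/2$ and $N$ is large. In view of Lemma~\ref{lem:nonthr}, we
assume that
\[
 \theta:=\sqrt{d\eps}=d/\sqrt N=\eps\sqrt N\le1/2.
\]
Note that $\theta\ge N^{-1/2}$. Put $L=\log N$. Implied constants, and the positive
constants $c,C$, are absolute. We write $\tO(y)$ for $O(L^Cy)$, and call
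$O(e^{-cL^2})$ \textit{negligible}. A bias $p$ always lies in $[p_1,q_2]$, so
$|p-1/2|\le\eps$, and $q=1-p$.

Let $\varphi,\Phi$ be the standard normal density and distribution function, and
$w_{m,p}(k)=\Pr(\Bin(m,p)=k)$. We use the classical normal approximation with
continuity correction; see \cite[Chapter~VII]{Usp} for the first formula, while the
second is Stirling's. If $|p-1/2|=O(m^{-1/2})$ and $y=(k-\frac12-mp)/\sqrt{mpq}$,
then uniformly in $k$,
\begin{equation}\label{eq:normal}
 \mu_p(\T_{m,k})=\Phi(-y)+O(1/m),\qquad
 \sqrt{mpq}\,w_{m-1,p}(k-1)=\varphi(y)+O(1/m).
\end{equation}
The threshold pair with $m=\lceil N\rceil$ and $|i-j|\le1$ shows that an optimal
pair has $\alpha\beta\ge\max\{c,\frac14-C\theta\}$. Also
$1-\beta\ge\mu_{q_2}(\A)\ge\alpha$. Hence
\begin{equation}\label{eq:rough}
 c\le\alpha\le1-\beta\le1-c,\qquad 1-\alpha-\beta=O(\theta),\qquad
 \alpha=\tfrac12+O(\sqrt\theta).
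\end{equation}

The sets $\{z:\sum_j2^{-j}z_j\ge y\}$ are increasing, grow one point at a time as
$y$ falls, and have decision lists as indicators. So we can add to any height
function $F$ an integer and an increasing decision list on $O(L)$ new coordinates,
in such a way that $\mu_{p_1}(\A_F)$ exceeds a prescribed value in $(0,1)$ by an
amount in $[0,N^{-20}]$. We call this \textit{tuning}.

\subsection{Two estimates for height functions}

Let $F=|X\cap[\ell]|+f(z)$, where $f$ is a height function of $r=s-\ell$ further
\textit{tail} coordinates. Assume that
\begin{equation}\label{eq:standing}
 \ell\ge c\sqrt N,\qquad d=O(\sqrt\ell),\qquad \eps\sqrt s=O(1).
\end{equation}
For integers $0\le e\le d$, put $\phi(p,e)=\mu_p(F\ge-e)$. Under $\mu_p$, let
$b(p,e)$ be the influence of coordinate $1$ on $\{F\ge-e\}$, and $x_k(p,e)$ that of
a tail coordinate $k$. Put $I=\ell b+\sum_kx_k$ and
$\Sigma=\sum_k\min\{x_k,b-x_k\}$. Conditioning on the tail gives
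\begin{equation}\label{eq:infl}
\begin{aligned}
 x_k&=\E\bigl[\one_{D_kf=1}\,w_{\ell,p}(-e-1-f|_{z_k=0})\bigr],\\
 b-x_k&=\E\bigl[\one_{D_kf=0}\,w_{\ell-1,p}(-e-1-f)\bigr].
\end{aligned}
\end{equation}
In particular $x_k\le b$. Let $U=\varphi\circ\Phi^{-1}$, a concave function with
$U''=-1/U$, and put
\[
 \eta=L^3\bigl(1/\ell+1/N+s/N^2\bigr).
\]

\begin{lemma}\label{lem:bobkov}
Suppose $\eta=o(1)$. At every $(p,e)$, we have $\sqrt{\ell pq}\,b\le U(\phi)+\eta$
and
\[
 (U(\phi)-\eta)_+^2\le pq\,b\,(I-\sigma)
\]
for some $\sigma\ge0$. If all $x_k$ and $b-x_k$ are at least $N^{-3}$, one can take
$\sigma\ge\Sigma/(8L^2)$.
\end{lemma}

\begin{proof}
Reveal the tail coordinates in a uniformly random order. At a given stage, let $a$
be the conditional measure of $\{F\ge-e\}$. Let $B$ and $x\le B$ be the conditional
influences of coordinate $1$ and of the next coordinate. Primes denote the next
stage. Both $a$ and $B$ are martingales. At the last stage, \eqref{eq:normal} and
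$|U(y)-U(y')|\le U(|y-y'|)$ give $|\sqrt{\ell pq}\,B-U(a)|\le\eta$. By concavity,
$\sqrt{\ell pq}\,B\le U(a)+\eta$ at every stage.

Put $J=(U-\eta)_+$. We claim that $J(a)^2\le(\E J(a'))^2+pq\,x^2$. We may assume
$U(a)>\eta$. Then $x=O(U(a)/\sqrt\ell)$. Within distance $x$ of $a$, we have
$U=(1+o(1))U(a)$ and $U'=O(\sqrt L)$. The increment $a'-a$ has mean $0$, variance
$pq\,x^2$ and third moment $pq(q-p)x^3$. As $U'''=U'/U^2$ and
$U''''=-(1+2U'^2)/U^3$, Taylor's formula gives
\[
 J(a)-\E J(a')\le U(a)-\E U(a')=\frac{pq\,x^2}{2U(a)}\bigl(1+O(L/\ell)\bigr)
 \le\frac{pq\,x^2}{2J(a)}.
\]
This implies the claim. By Cauchy--Schwarz,
\[
 J(a)^2/B\le\E[J(a')^2/B']+pq\,x^2/B.
\]
Here $0/0=0$; note that $B=0$ forces $a\in\{0,1\}$. At the last stage
$J(a)^2/B\le pq\,\ell B$. Summing over the stages proves the inequality, with
$\sigma$ equal to the expected sum of the terms $x(B-x)/B$.

Generate the order by independent uniform labels in $[0,1]$. If $k$ has label
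$\rho\le L^{-2}$, the coordinates revealed before it form a $\rho$-random set. By
\eqref{eq:infl} and Lemma~\ref{lem:sparse}, with probability $1-o(1)$ we then have
$x\ge x_k/2$ and $B-x\ge(b-x_k)/2$. Since $x(B-x)/B\ge\frac12\min\{x,B-x\}$, the
bound on $\sigma$ follows.
\end{proof}

Let $\phi_e$ and $\psi_e$ be the values of $\phi$ and $b+I/N$ at $(p_1+e/N,e)$. Note
that $p_1+d/N=q_2$.

\begin{lemma}\label{lem:path}
Up to negligible additive errors, the following hold.
\begin{enumerate}
\item[\rm(a)] $\phi_d-\phi_0\ge\frac cL\bigl(d\,b(p_1,0)+\eps I(p_1,0)\bigr)$.
\item[\rm(b)] If $\eta=o(1)$, then
$\phi_{e+1}-\phi_e=(\frac12+O(\eta))(\psi_e+\psi_{e+1})$ for $0\le e<d$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Margulis--Russo formula, and conditioning on coordinate $1$, give
\begin{equation}\label{eq:steps}
 \partial_p\phi=I,\qquad \phi(p,e+1)-\phi(p,e)=q\,b(p,e)+p\,b(p,e+1).
\end{equation}
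Each of $b,x_k$ is a sum, over a fixed set of tails $z$, of terms
\[
 \Omega(p,e)=\binom{\ell'}{g-e}p^{g-e+|z|}q^{\ell'-g+e+r-|z|},
\]
where $\ell'\in\{\ell-1,\ell\}$ and $g=g(z)$. By \eqref{eq:standing} and Hoeffding's
inequality, the terms with $\bigl||z|-r/2\bigr|>L\sqrt r$ or
$|g-\ell/2|>L\sqrt\ell$ have negligible sum. Extend the others to real $e$ by the
gamma function. The derivatives of $\log\Omega$ then satisfy
\[
 \partial_e=O(L/\sqrt\ell),\quad \partial_p=O(L\sqrt s),\quad
 \partial_e^2=O(1/\ell),\quad \partial_e\partial_p=O(1),\quad \partial_p^2=O(s).
\]
So $\Omega$ changes by a bounded factor for $e\le d/L$ and $p\le p_1+\eps/L$.
With \eqref{eq:steps} and the monotonicity of $\phi$, this proves (a).

For (b), consider the rectangle with opposite corners $(p_1+e/N,e)$ and
$(p_1+(e+1)/N,e+1)$. On it, each $\Omega$ is affine up to a relative error
$O(\eta)$. Compute $\phi_{e+1}-\phi_e$ by \eqref{eq:steps} along the two boundary
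paths, and average. Replacing the weights $p,q$ by $1/2$ costs a relative error
$O(\eps L/\sqrt\ell)=O(\eta)$. For affine terms the result is the value of $b+I/N$
at the centre, which is also the average over the two corners.
\end{proof}

\subsection{The size of the tail}

Let $(\A,\B)$ be a shifted optimal pair with $\ell<s$. Take $f=-\tau$ as in
Subsection~\ref{sec:infl}, so that $\A=\A_F$. Below, $b,x_k,I,\Sigma$ are evaluated
at $(p_1,0)$. By \eqref{eq:gen}, Lemma~\ref{lem:push} and \eqref{eq:rough},
\begin{equation}\label{eq:lower}
 x_k\ge cd/N,\qquad b-x_k\ge cd/\ell\qquad(\ell<k\le s).
\end{equation}
We check \eqref{eq:standing}. Lemma~\ref{lem:nonthr} gives $\eps\sqrt s<1$, and
$b=O(\ell^{-1/2})$ gives $d=O(\sqrt\ell)$. If $W\cup\{1\}\in\A$, then
$[n]\setminus W\notin\B$, as $t\ge2$. So $1-\beta\ge\alpha+q_1b$, whence
$b=O(\theta)$ and $\ell\ge c\sqrt N$.

By maximality $\B\supseteq\B_F$. Conversely, if $F(W)\ge-d$ and
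$|W\cap[\ell]|\le\ell-d$, then adding $d$ elements to $W$ gives a member of $\A$.
So $[n]\setminus W\notin\B$. Thus $\phi_0=\alpha$, and $\phi_d=1-\beta$ up to a
negligible error.

\begin{lemma}\label{lem:tail}
We have $NL^{-C}\le\ell\le NL^C$ and $r=\tO(\sqrt N)$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:path}(a) and \eqref{eq:rough} give $b=O(L/\sqrt N)$ and
$I=O(L\sqrt N)$. By \eqref{eq:lower}, $\ell\ge cd\sqrt N/L$ and $s=O(LN^{3/2}/d)$.
Hence $\eta=\tO(1/(d\sqrt N))$. Lemma~\ref{lem:bobkov} gives $bI\ge c$, so
$\ell\le I/b=\tO(N)$. By the same lemma, $pq\le1/4$ and the AM--GM inequality,
\[
 \psi_e\ge\frac4{\sqrt N}\bigl(U(\phi_e)-\eta\bigr)+\one_{e=0}\frac{\Sigma}{8L^2N}.
\]

Now let $\ell'=\lceil N\rceil$ and tune $|X\cap[\ell']|$ to the value $\alpha$. Use
primes for the resulting height function. It has $O(L)$ tail coordinates, so
$I'\le(N+O(L))b'$. The first part of Lemma~\ref{lem:bobkov} and $pq=\frac14-O(1/N)$
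give
\[
 \psi'_e\le\frac4{\sqrt N}\bigl(U(\phi'_e)+O(\eta)\bigr).
\]
Put $g_e=\phi_e-\phi'_e$. Then $|g_0|\le N^{-20}$, and optimality makes $(g_d)_+$
negligible. By \eqref{eq:normal} and \eqref{eq:rough}, all $\phi_e,\phi'_e$ lie in a
fixed compact subinterval of $(0,1)$, where $U$ is Lipschitz.
Lemma~\ref{lem:path}(b) therefore gives
\[
 g_{e+1}-g_e\ge\one_{e=0}\frac{c\Sigma}{L^2N}
 -\frac C{\sqrt N}\bigl(|g_e|+|g_{e+1}|+\eta\bigr).
\]
In particular $(g_e)_+\le(1+O(N^{-1/2}))(g_{e+1})_++O(\eta/\sqrt N)$. As
$d\le\sqrt N$, iteration yields $(g_1)_+=O(d\eta/\sqrt N)$. The case $e=0$ now shows
that
\begin{equation}\label{eq:Sigma}
 \Sigma=\tO(d\eta\sqrt N).
\end{equation}

We apply \eqref{eq:Sigma} twice. First, $\Sigma=\tO(1)$, so \eqref{eq:lower} gives
$s=\tO(N)$. Thus $\eta=\tO(1/\ell)$, and second, $\Sigma=\tO(d\sqrt N/\ell)$. By
\eqref{eq:lower}, only $\tO(\sqrt N)$ tail coordinates have $x_k>b/2$. Therefore
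$I\le(\ell+\tO(\sqrt N))b+\Sigma$, and
\[
 c\le bI=\tO(\ell/N+N^{-1/2}).
\]
So $\ell\ge NL^{-C}$ and $\Sigma=\tO(d/\sqrt N)$. Finally, \eqref{eq:lower} gives
$r=\tO(\sqrt N)$.
\end{proof}

\section{The exact theorem for large $N$}\label{sec:exact}

\subsection{Expansion around a threshold pair}

Put $\kappa=\sqrt{\theta/N}$. Then $\eps\le\kappa$, and both $d$ and $N^{1/4}$ are at
most $\kappa N$. Fix integers $m,i$ with
\begin{equation}\label{eq:mi}
 NL^{-C}\le m\le NL^C,\qquad d+\eps m+|i-m/2|=O(\sqrt m),\qquad
 |i-m/2|=\tO(\kappa N).
\end{equation}
Consider a height function $F=|X\cap[m]|-i+h$, where $h$ depends on at most $r$
coordinates, $1\le r=\tO(\sqrt N)$ and $|\E h|\le\sqrt r$. In this section $\E$ and
$\Pr$ refer to the uniform measure. Let $K_1$ and $K_0$ be the sums of
$\Pr(D_kh\ne0)$ over $k\le m$ and $k>m$, respectively. Put
\[
 K=K_0+K_1,\quad H=1+K+(\E h)^2,\quad \zeta=\kappa\sqrt r,\quad
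 \bar\eps=\eps+\frac dm,\quad \omega=\frac{\eps-d/m}{4\bar\eps}=\frac{m-N}{4(m+N)}.
\]
Then $\zeta=\tO(N^{-1/4})$ and $\cE(h)=K/4-\Var h\ge0$. The numbers
$w_1=w_{m,p_1}(i)$ and $w_2=w_{m,q_2}(i-d)$ have order $m^{-1/2}$. Define
$y_1=y_1(h)$ and $y_2=y_2(h)$ by
\[
 \mu_{p_1}(F\ge0)=\mu_{p_1}(\T_{m,i})+w_1y_1,\qquad
 \mu_{q_2}(F\ge-d)=\mu_{q_2}(\T_{m,i-d})+w_2y_2.
\]

\begin{lemma}\label{lem:expand}
We have $y_1=\E h+\tO(\zeta\sqrt H)$ and
\begin{equation}\label{eq:expand}
 \frac{y_2-y_1}{2\bar\eps}+y_1^2+y_1=\cE(h)+\omega(K_0-K_1)+\tO(\zeta H).
\end{equation}
\end{lemma}

\begin{proof}
We omit negligible additive errors. Let $\nu_{p,a}$ be the law of the coordinates of
$h$ under $\mu_p$, given $|X\cap[m]|=a$. Put $g_j=\one_{h\ge j}-\one_{0\ge j}$. Then
\[
 y_1=\sum_j\pi_j\,\nu_{p_1,i-j}(g_j),\qquad y_2=\sum_j\pi'_j\,\nu_{q_2,i-d-j}(g_j),
\]
where $\pi_j=w_{m,p_1}(i-j)/w_1$ and $\pi'_j=w_{m,q_2}(i-d-j)/w_2$. On $r$
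coordinates, $\mu_p$ has density $1+o(1)$ with respect to the uniform measure,
outside a set negligible for both. As $h$ is $1$-Lipschitz, the bounded differences
inequality lets us restrict the sums to $|j|\le2L\sqrt r$. All levels $a$ that occur
then satisfy $|a-m/2|=\tO(\kappa N)$.

The logarithm of $w_{m,p}(a-1)/w_{m,p}(a)=aq/((m-a+1)p)$ is $\tO(\kappa)$. Its
derivatives in $p$ and $a$ are $-4$ and $4/m$, up to factors $1+\tO(\kappa)$. Hence
\begin{equation}\label{eq:pi}
 \pi_j=1+\tO(\zeta),\qquad \pi'_j-\pi_j=-4j\bar\eps\,(1+\tO(\zeta)).
\end{equation}

Suppose that $r_1$ coordinates of $h$ lie in $[m]$. Let $n_1,n_0$ count the ones
among its coordinates inside and outside $[m]$. The density of $\nu_{p,a}$ is
proportional to $\binom{m-r_1}{a-n_1}(p/q)^{n_0}$. By Hoeffding's inequality, with
or without replacement, we may assume that $n_1,n_0$ are within $L\sqrt r$ of their
uniform means. There a unit change in either count changes the logarithm of the
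density by $\tO(\kappa)$. So $\nu_{p,a}(G)=(1+\tO(\zeta))\Pr(G)$ for every event
$G$. Since $\sum_jg_j=h$, $\sum_j|g_j|=|h|$ and $\E h^2\le H$, the estimate for
$y_1$ follows.

The event $G=\{h\ge j\}$ is decreasing in the coordinates of $[m]$ and increasing in
the others. The Margulis--Russo formula, and the deletion of a random element of
$X\cap[m]$, give
\[
 \partial_p\nu_{p,a}(G)=\sum_{k>m}\nu_{p,a}(k\text{ pivotal}),\qquad
 \nu_{p,a-1}(G)-\nu_{p,a}(G)=\frac1a\sum_{k\le m}\nu_{p,a}(z_k=1,\ k\text{ pivotal}).
\]
An edge of the cube on which $h$ changes is pivotal for exactly one $j$. Thus
\[
 \sum_j\pi'_j\bigl(\nu_{q_2,i-d-j}(g_j)-\nu_{p_1,i-j}(g_j)\bigr)
 =(1+\tO(\zeta))\Bigl(\eps K_0+\frac dmK_1\Bigr).
\]
Moreover $jg_j\ge0$ and $\sum_jjg_j=h(h+1)/2$. With \eqref{eq:pi}, we obtain
\[
 y_2-y_1=\eps K_0+\frac dmK_1-2\bar\eps\,\E[h^2+h]+\tO(\bar\eps\zeta H).
\]
Now $\eps K_0+\frac dmK_1=2\bar\eps(K/4+\omega(K_0-K_1))$ and
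$\E[h^2+h]=\Var h+y_1^2+y_1+\tO(\zeta H)$. This proves \eqref{eq:expand}.
\end{proof}

\begin{lemma}\label{lem:compare}
Suppose that $0\le\E h\le1$, and that an optimal pair has $\alpha=\mu_{p_1}(F\ge0)$
and, up to a negligible error, $1-\beta=\mu_{q_2}(F\ge-d)$. Then
$\Delta(h)+|\omega|=\tO(\zeta(1+K))$.
\end{lemma}

\begin{proof}
Let $k=\lceil(K+3)/2\rceil$. We compare $h$ with
\[
 h'=j_0+\lambda\pm(|X\cap R|-k),\qquad |R|=2k.
\]
If $\omega<0$, take the plus sign and let $R$ consist of new coordinates. If
$\omega\ge0$, take the minus sign and $R\subseteq[m]$. In both cases
$|X\cap[m]|-i+h'$ is a height function. Choose the integer $j_0$ and the list
$\lambda$ by tuning to $\alpha$. Then $0\le y_1(h')-y_1(h)\le N^{-10}$, and
optimality gives $y_2(h')\ge y_2(h)-N^{-10}$.

We apply Lemma~\ref{lem:expand} to $h'$ with $r'=r+2k+\lceil CL\rceil=\tO(r)$. Its
hypothesis $|\E h'|\le\sqrt{r'}$ holds. Indeed, $y_1$ is monotone during tuning and
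equals $\pm(1+o(1))\sqrt{r'}$ at mean $\pm\lfloor\sqrt{r'}\rfloor$, whereas
$y_1(h)=o(\sqrt{r'})$. The first part of the lemma now gives $H'=O(1+K)$ and
$|\E h'-\E h|=\tO(\zeta\sqrt{1+K})$. By Lemma~\ref{lem:digits} and
\eqref{eq:modulus},
\[
 \cE(h')=\gamma(\E h')\le\gamma(\E h)+\tO(\zeta(1+K)).
\]
A decision list has total influence at most $2$, so
\[
 \omega(K'_0-K'_1)\le-|\omega|(2k-2)\le\omega(K_0-K_1)-|\omega|.
\]
The left side of \eqref{eq:expand} for $h$ exceeds that for $h'$ by at most
$N^{-5}$. Comparing the right sides proves the lemma.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $(\A,\B)$ be a shifted optimal pair with $\ell<s$, and use the notation of
Lemma~\ref{lem:tail}. Relabel the tail so that the coordinates with $\E D_kf>1/2$
are $\ell+1,\dots,m$. Write $F=|X\cap[m]|-i+h$ with $0\le\E h<1$. Then $h\in\cH_r$
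and $K=\sum_kv_k(h)$. Outside a negligible set, $|h|\le2L\sqrt r$. So
\eqref{eq:normal} and \eqref{eq:rough} give $|i-mp_1|=O(\sqrt{\theta m}+L\sqrt r)$.
Together with \eqref{eq:standing} and Lemma~\ref{lem:tail}, this verifies
\eqref{eq:mi}.

The binomial probabilities in \eqref{eq:infl} are $O(\ell^{-1/2})$, and on the tail
$\mu_{p_1}$ has density $1+o(1)$ outside a negligible set. Hence \eqref{eq:lower}
gives
\begin{equation}\label{eq:v}
 v:=\min_kv_k(h)\ge c\min\{d\sqrt\ell/N,\ d/\sqrt\ell\}\ge\theta L^{-C}.
\end{equation}
By \eqref{eq:fourier} and Lemma~\ref{lem:compare},
$K/16\le\cE(h)\le1/8+o(1+K)$. So $K=O(1)$ and
\[
 \Delta(h)+|\omega|=\tO(\kappa\sqrt r).
\]
Since $\kappa/\theta\le N^{-1/4}$, we get $\Delta(h)/v=\tO(N^{-1/4}\sqrt r)=\tO(1)$.
Lemma~\ref{lem:count} gives $r=\tO(1)$. This improves the estimates to
$\Delta(h)/v=\tO(N^{-1/4})$ and $\omega=\tO(\kappa)$. The latter says that
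$m=N+\tO(\sqrt N)$, so \eqref{eq:v} gives $v\ge c\theta$.

Lemma~\ref{lem:rigid} now applies. It shows that $2^r=O(1/\theta)$, which is the
asserted bound on $r$, and that $F$ is an affine function plus a decision list
$\lambda$ on the tail. For each tail coordinate $k$, the function $D_k\lambda$ takes
two consecutive values in $\{-1,0,1\}$, so it takes the value $0$. As
$D_kF\in\{0,1\}$, the affine part has coefficients in $\{0,1\}$. Thus
$(\A_F,\B_F)$ is a list pair up to a permutation, and its parameters differ from
$m,i$ by $O(r)$. Since now $-f\le\ell$ everywhere, every $W$ with $F(W)\ge-d$ can be
enlarged to a member of $\A$ by adding at most $d$ elements. Hence $\B=\B_F$.

Finally, shift an arbitrary optimal pair. The result is a threshold pair or a list
pair as above, with $i=m/2+O(\sqrt m)$ and $r+t=O(\sqrt m)$. Lemma~\ref{lem:unshift}
reverses the shifts one at a time.
\end{proof}

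\begin{proof}[Proof of Corollary~\ref{cor:complete}]
Suppose that an optimal pair is not a list pair up to a permutation. Then $N<N_0$ by
Theorem~\ref{thm:main}, and $d\eps<1/4$ by Theorem~\ref{thm:threshold}. Hence
$4d^2<N_0$, which bounds $t$. Moreover $\eps>1/N_0$ and
$p_1,p_2\ge1/2-\eps>1/4$. By Subsection~\ref{sec:infl}, the pair depends on at most
$16^tN_0^2$ coordinates. There are finitely many such pairs.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:long}}

Here constants may depend on $t$. So $\theta$ has order $N^{-1/2}$, $\kappa$ has
order $N^{-3/4}$, and $p_1-p_2=1/(3N)$. Write an optimal pair as $(\A_F,\B_F)$ with
$F=|X\cap[m]|-i+\lambda$. Take $\lambda=0$ for a threshold pair, and otherwise the
list of length $r=O(L)$ found above. No shorter list represents the pair. Indeed,
the relevant coordinates outside any representing list have equal influences,
whereas the $r$ tail coordinates have smaller influence than the $\ell>r$ others.

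For a threshold pair, $1-\alpha-\beta$ is at least $w_{m,p_1}(i-1)$ and at least
$\mu_{q_2}(\T_{m,i})-\mu_{p_1}(\T_{m,i})$. By \eqref{eq:rough} and the normal
approximation, $m^{-1/2}$ and $\eps\sqrt m$ are then $O(N^{-1/2})$. So in all cases
$m$ has order $N$, and \eqref{eq:rough} gives $i-m/2=O(N^{1/4})$. Thus \eqref{eq:mi}
holds and $w_2/w_1=1+O(\kappa)$. Put $x=\E\lambda\in2^{-r}\Z$.
Lemmas~\ref{lem:expand} and~\ref{lem:compare} give
\[
 y_1=x+\tO(\kappa),\qquad y_2=y_1+O(1/N),\qquad m/N=1+\tO(\kappa).
\]

Let $\xi=\pm N^{-1/4}$, and tune $|X\cap[m]|-i$ to the value $\alpha+w_1\xi$. By
Lemma~\ref{lem:expand}, the second measure of the new pair is
$\beta-w_1(\xi+O(1/N))$. Optimality gives $\xi(\beta-\alpha)\le O(1/N)$ for both
signs. Hence $\alpha-\beta=O(N^{-3/4})$.

On the other hand, with $w=\sqrt{2/(\pi m)}$, formula \eqref{eq:normal} gives
\begin{align*}
 \alpha-\tfrac12&=w\bigl(mp_1-i+\tfrac12+x+O(N^{-1/4})\bigr),\\
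 \tfrac12-\beta&=w\bigl(mq_2-i+d+\tfrac12+x+O(N^{-1/4})\bigr).
\end{align*}
Add these and use $m(p_1+q_2)=m+m/(3N)$. It follows that $2x+1/3$ is within
$O(N^{-1/4})$ of an integer. Its distance from $\Z$ is at least $2^{-r}/3$. Therefore
$r\ge\frac14\log_2N-O(1)$, as required. \qed

\end{document}
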